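\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\rate}{\mathcal{E}}
\newcommand{\trate}{\tilde{\mathcal{E}}}
\newcommand{\db}{d_{\rm B}}
\newcommand{\Db}{\bar{D}}
\newcommand{\mh}{\hat{m}}

\title{Beyond Maxflow for Low-Rate \\ Communication over Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ling and Scarlett showed that a network of pairwise reversible channels can convey one of $M$ messages with an error exponent equal to the maxflow of the 1-hop exponents. We show that when $M$ exceeds the input alphabet sizes, a strictly larger exponent is achievable if and only if every mincut has a back-edge. A refined criterion covers all $M\ge3$ apart from a degenerate class of channels, and at zero rate the back-edge criterion holds for arbitrary channels. We also give an explicit improved bound based on round-trip flows. On two-way networks, it shows that the maxflow for three messages is achievable with any number of messages. This gives the exact exponent of every two-way network of $K$-ary symmetric channels with $K\ge3$.
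\end{abstract}

\section{Introduction}

Suppose that a message from a small set must cross a directed network of noisy channels. How fast can the error probability decay with time? Ling and Scarlett \cite{maxflow} gave each edge a capacity equal to its 1-hop error exponent, and compared the exponent of the network with the resulting maxflow. Their findings include the following:
\begin{itemize}
\item The maxflow is achievable for any fixed number $M$ of messages if the channels are pairwise reversible. This is their main theorem. At zero rate, the maxflow is achievable for arbitrary channels.
\item These bounds are tight if $M=2$, or if some mincut has no back-edge.
\item The bound is not tight for a particular four-node network with $M=3$, three noiseless edges, and two edges of sufficiently low noise.
\end{itemize}

In this paper, we improve their main theorem on every network where it can be improved, apart from a degenerate class of channels (Theorems \ref{thm:main} and \ref{thm:general}). For example, with binary symmetric channels (BSCs) and any $M\ge3$, the maxflow is exceeded as soon as every mincut has a back-edge. The graph may be acyclic, and the back-edges may be arbitrarily noisy. At zero rate, the same criterion holds for all discrete memoryless channels (Theorem \ref{thm:zero}). The gain in these general results can be very small, so we also give an explicit bound that gains a constant factor when enough flow can return to the source (Theorem \ref{thm:round}). We obtain the exact exponent for several classes of two-way networks, but not for arbitrary networks.

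\subsection{Related Work}

{\bf Relaying.} Relaying one bit over two hops was introduced in \cite{onebit,jog}. Ling and Scarlett solved it for binary-input channels \cite{teachlearn,binary} and studied several messages in \cite{multibit}. From \cite{maxflow} we take the pipelining of blocks, the decomposition into paths, and the use of relays that keep an estimate and a confidence level.

{\bf Feedback.} Berlekamp \cite{berlekamp_feedback} showed that noiseless feedback raises the exponent of the BSC when $M\ge3$. Zong \cite{zong} recently characterized the noiseless-feedback reliability of general channels by limiting procedures. Burnashev and Yamamoto \cite{by} showed that sufficiently good noisy feedback helps the BSC at zero rate. Like them, we spend part of the block separating two leading candidates. These works concern one forward link, whereas in a network the gain must be secured at all mincuts simultaneously.

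{\bf Interactive coding.} Gupta and Zhang \cite{gz} showed, using a question-and-answer protocol, that two parties facing adversarial bit flips can match the resilience available with noiseless feedback. They also found the optimal resilience to erasures. Our results on two-way networks are multi-hop, probabilistic relatives of theirs.

{\bf Network coding.} Unrolling a cyclic network into layers, and examining the set of nodes that can distinguish two messages, are techniques of Ahlswede, Cai, Li, and Yeung \cite{acly}.

\section{Problem Setup}

We use the model of \cite{maxflow}. A finite directed multigraph $G=(V,E)$ has a source $s$ and a destination $t$. Each edge $e$ carries an independent discrete memoryless channel (DMC) with finite alphabets. The source holds a uniform message $m\in[M]=\{1,\ldots,M\}$. In each of $n$ time steps, every node chooses an input for each outgoing edge, based on what it has observed so far. The destination then guesses $m$. With $p_{\rm err}$ denoting the smallest possible average error probability, let
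\begin{equation}
\rate_{M,G}=\liminf_{n\to\infty}-\frac1n\log p_{\rm err}(n,M,G).
\end{equation}
The zero-rate exponent $E_G(0)$ is obtained by taking $M=\lceil e^{nr}\rceil$ here and then letting $r\downarrow0$. Randomization is allowed, since it cannot reduce $p_{\rm err}$. The corresponding 1-hop exponents of an edge are $\rate_{M,e}$ and $E_e(0)$. The maxflows with these edge capacities are $|f_{M,G}|$ and $|f_G(0)|$.

Write $P_x$ for the output distribution of a channel under input $x$. The Bhattacharyya distance is $\db(P,P')=-\log\sum_y\sqrt{P(y)P'(y)}$, and $\db(x,x')$ means $\db(P_x,P_{x'})$. A channel is \emph{pairwise reversible} if, for all $x,x'$, the sum $\sum_yP_x(y)^{1-\rho}P_{x'}(y)^\rho$ is minimized over $\rho\in(0,1)$ at $\rho=\frac12$. Define
\begin{equation}
\trate_{M,e}=\max_{x_1,\ldots,x_M}\binom M2^{-1}\sum_{i<j}\db(x_i,x_j). \label{eq:fixed}
\end{equation}
By \cite[Thms.~3 and 4]{sgb}, we have $\rate_{M,e}=\trate_{M,e}$ for pairwise reversible channels, and for all channels
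\begin{equation}
E_e(0)=\lim_{M\to\infty}\rate_{M,e}=\max_q\sum_{x,x'}q_xq_{x'}\db(x,x'), \label{eq:zero}
\end{equation}
where $q$ ranges over input distributions.

A \emph{cut} is a set $S$ of nodes with $s\in S$ and $t\notin S$. Its \emph{cut edges} are those leaving $S$, and its \emph{back-edges} are those entering $S$. We delete all loops and all channels whose output is independent of the input, and then all nodes that lie on no walk from $s$ to $t$. This changes neither the exponents nor the maxflows. We assume that the maxflow is positive and finite.

The main theorem of \cite{maxflow} states that $\rate_{M,G}\ge|f_{M,G}|$ for pairwise reversible channels. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that every channel is pairwise reversible and has fewer than $M$ inputs. If every mincut has a back-edge, then
\begin{equation}
\rate_{M,G}>|f_{M,G}|.
\end{equation}
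Otherwise, $\rate_{M,G}=|f_{M,G}|$.
\end{theorem}
\begin{proof}
See Section \ref{sec:finish}, where this is deduced from Theorem \ref{thm:general}.
\end{proof}

With larger alphabets, a back-edge can be useless for two reasons. An edge may have nothing to gain from knowing which two messages compete, or its output may fail to reveal them. The second happens for \emph{erasure channels}, meaning channels of the form $P_x=\mu\Pi+(1-\mu)\Pi_x$, where $0<\mu<1$ and the distributions $\Pi$ and $(\Pi_x)_x$ have pairwise disjoint supports.

\begin{dfn}\label{dfn:informed}
An edge is \textbf{blind} if it carries an erasure channel with at least $M$ inputs. Given a cut, a node is \textbf{informed} if it can be reached from the head of a non-blind cut edge by a (possibly empty) path containing no cut edge. A cut edge $e$ is \textbf{improvable} if its tail is informed and $\rate_{2,e}>\rate_{M,e}$.
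\end{dfn}

Call a channel \emph{degenerate} if it is not an erasure channel, but its restriction to some $M$ inputs is one. In particular, a channel with positive transition probabilities is never degenerate.

\begin{theorem}\label{thm:general}
Let $M\ge3$, and suppose that every channel is pairwise reversible and non-degenerate. If every mincut has an improvable edge, then $\rate_{M,G}>|f_{M,G}|$. Otherwise, $\rate_{M,G}=|f_{M,G}|$.
\end{theorem}
\begin{proof}
Achievability is proved in Section \ref{sec:ach}, building on Section \ref{sec:series}. The converse is proved in Section \ref{sec:converse}.
\end{proof}

At zero rate, no assumption on the channels is needed.

\begin{theorem}\label{thm:zero}
Consider arbitrary DMCs, with edge capacities $E_e(0)$. If every mincut has a back-edge, then $E_G(0)>|f_G(0)|$, and moreover $\rate_{M,G}>|f_{M,G}|$ for all sufficiently large $M$. Otherwise, $E_G(0)=|f_G(0)|$.
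\end{theorem}
\begin{proof}
The equality case is from \cite[Sec.~VIII-A]{maxflow}. For the rest, see Section \ref{sec:finish}.
\end{proof}

The next bound is explicit, and is optimized by a linear program. The choice $f'=f''=0$ recovers the bounds of \cite{maxflow}.

\begin{theorem}\label{thm:round}
Consider arbitrary DMCs and $M\ge3$. Let $f$ and $f'$ be flows from $s$ to $t$, and let $f''$ be a flow from $t$ to $s$ with $|f''|=|f'|$. If
\begin{equation}
\frac{f_e}{\trate_{M,e}}+\frac{f'_e+f''_e}{\trate_{3,e}}\le1\quad\text{for every edge }e, \label{eq:lp}
\end{equation}
then $\rate_{M,G}\ge|f|+|f'|$. If \eqref{eq:lp} holds with $E_e(0)$ in place of $\trate_{M,e}$, then $E_G(0)\ge|f|+|f'|$.
\end{theorem}
\begin{proof}
See Section \ref{sec:round}.
\end{proof}

A network is \emph{two-way} if its edges form pairs that have opposite directions and the same channel.

\begin{cor}\label{cor:twoway}
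For a two-way network of pairwise reversible channels and every $M\ge2$,
\begin{equation}
|f_{3,G}|\le E_G(0)\le\rate_{M,G}\le|f_{2,G}|\le\tfrac32|f_{3,G}|.
\end{equation}
If each channel is $K$-ary symmetric for some $K\ge3$, then $E_G(0)=\rate_{M,G}=|f_{2,G}|$.
\end{cor}
\begin{proof}
Let $f'$ be a maxflow without cycles for the capacities $\rate_{3,e}$. It uses at most one edge of each pair, so its reversal $f''$ fits on the other edges. Apply Theorem \ref{thm:round} with $f=0$. The bound $\rate_{M,G}\le|f_{2,G}|$ is \cite[Thm.~2]{maxflow}. The tuple $(x,x',x')$ in \eqref{eq:fixed} gives $\rate_{3,e}\ge\frac23\rate_{2,e}$. For a $K$-ary symmetric channel, three distinct inputs give $\rate_{3,e}=\rate_{2,e}$.
\end{proof}

On two-way networks at zero rate, this improves on \cite{maxflow} by a factor of $\frac32$ for ternary symmetric channels and $\frac43$ for BSCs. Section \ref{sec:further} shows that the bound for BSCs is asymptotically tight at low noise, and finds the exact exponent for erasure channels.

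\section{Preliminaries}

Throughout the achievability proofs, $M\ge3$.

\subsection{Flows and Cuts}

We use the following standard facts. The maxflow equals the capacity of a mincut. A flow can be made free of cycles without changing its size, and it is then a sum of flows of sizes $f_p>0$ along finitely many simple paths $p$. Given a maxflow, a cut is a mincut if and only if its cut edges are saturated and its back-edges carry no flow.

An edge has infinite capacity exactly when two of its inputs have disjoint output supports, in which case it can simulate any BSC. For achievability, we replace such edges by BSCs of sufficiently large capacity. This preserves the maxflow and the mincuts, and costs arbitrarily little in \eqref{eq:lp}. Hence we may assume that
\[
b_e:=\max_{x,x'}\db(x,x')\in(0,\infty)\quad\text{for every edge }e.
\]

\subsection{Midpoints and 1-hop Codes}

The \emph{midpoint} of two distributions $P,P'$ with intersecting supports is the distribution $R$ proportional to $\sqrt{PP'}$. Direct substitution shows that for any $Q$,
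\begin{equation}
D(Q\|P)+D(Q\|P')=2\db(P,P')+2D(Q\|R)\ge2\db(P,P'), \label{eq:mid}
\end{equation}
where $D$ is the KL divergence. If the supports are disjoint, the left side is infinite. We write $R_{xx'}$ for the midpoint of $P_x$ and $P_{x'}$.

Each edge is given an exchangeable random vector of inputs $\xi=(\xi_1,\ldots,\xi_M)$, in one of two settings:
\begin{itemize}
\item[(F)] For fixed $M$, $\xi$ is a uniformly random permutation of a maximizer in \eqref{eq:fixed}, and $c_e=\trate_{M,e}$.
\item[(Z)] For zero rate, $M\ge4$, the $\xi_i$ are independent draws from a maximizer in \eqref{eq:zero}, and $c_e=E_e(0)$. In this setting, no edge counts as blind.
\end{itemize}
In both settings, $\e\,\db(\xi_i,\xi_j)=c_e>0$ for $i\ne j$.

For families of output distributions indexed by the values of $\xi$, let $\Db$ and $\bar d_{\rm B}$ denote $D$ and $\db$ averaged over $\xi$. Then \eqref{eq:mid} also holds for families. We call the families $W_{ij}=(R_{\xi_i\xi_j})_\xi$ \emph{signatures}. Those with $i\ne j$ are \emph{pair signatures}, and we abbreviate $W_i=W_{ii}=(P_{\xi_i})_\xi$.

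\begin{lemma}\label{lem:sig}
No pair signature equals any $W_k$. In setting (Z), different unordered pairs have different signatures. The same is true in setting (F) for a non-blind edge whose channel is pairwise reversible and non-degenerate.
\end{lemma}
\begin{proof}
For $i\ne j$, exchangeability and \eqref{eq:mid} give $\Db(W_{ij}\|W_i)=\Db(W_{ij}\|W_j)=c_e$. Suppose that $W_{ij}=W_k$, where without loss of generality $k\ne i$. Then $c_e=\Db(W_k\|W_i)+\Db(W_k\|W_k)\ge2c_e$, a contradiction.

Suppose next that two different pairs have $W_{ij}=W_{kl}$, with $k\notin\{i,j\}$. Then $\Db(W_{ij}\|W_i)+\Db(W_{ij}\|W_k)=2c_e$, so \eqref{eq:mid} forces $W_{ij}=W_{ik}$.

In setting (Z), taking $\xi_i=\xi_k=x$ and $\xi_j=x'$ gives $R_{xx'}=P_x$ for all $x,x'$ in the support of $q$. By symmetry $P_x=P_{x'}$, contradicting $c_e>0$.

In setting (F), it follows that all pairs of entries of the maximizer $(x_1,\ldots,x_M)$ have the same midpoint $\Pi$. Outside the support of $\Pi$, the $P_{x_i}$ therefore have disjoint supports. On the support of $\Pi$, the identity $P_{x_i}^2=(P_{x_i}P_{x_j})(P_{x_i}P_{x_k})/(P_{x_j}P_{x_k})$ for distinct $i,j,k$ gives $P_{x_i}=\mu_i\Pi$ for constants $\mu_i>0$. Reversibility requires $\mu_i^{1-\rho}\mu_j^\rho$ to be minimized at $\rho=\frac12$, so the $\mu_i$ are equal, and $c_e>0$ makes them less than one. Thus $x_1,\ldots,x_M$ form an erasure channel, and the edge is blind or degenerate.
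\end{proof}

Let $\beta_e>0$ be the smallest value of $\bar d_{\rm B}$ between two unequal signatures of $e$, and let
\begin{equation}
\kappa=\min\Big\{\frac16,\ \min_e\frac{\beta_e}{3c_e}\Big\}. \label{eq:kappa}
\end{equation}
Two signatures involve at most four coordinates of $\xi$, so in setting (Z) these constants do not depend on $M$.

\subsection{Block Protocols}

A \emph{block protocol of size $B$} is a fixed sequence of transmissions, performed one after another, that uses each edge at most $B$ times. We call $\Gamma$ \emph{attainable} if, for every $\epsilon>0$ and all large $B$, there is such a protocol in which the destination's observations under any two messages are at Bhattacharyya distance at least $B(\Gamma-\epsilon)$. The following is the pipelining argument of \cite{maxflow}.

\begin{lemma}\label{lem:pipe}
If $\Gamma$ is attainable with $M$ messages, then $\rate_{M,G}\ge\Gamma$ and $E_G(0)\ge(1-1/M)\Gamma$.
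\end{lemma}
\begin{proof}
Divide time into periods of length $B$, and perform the $j$-th transmission of the $i$-th copy of the protocol in period $i+j$. This provides $n/B-O(1)$ uses of a DMC with $M$ inputs at pairwise distance at least $B(\Gamma-\epsilon)$. For the first claim, repeat the message and use the union and Bhattacharyya bounds. For the second, apply \eqref{eq:zero} to this DMC with $q$ uniform.
\end{proof}

\subsection{Schemes on Acyclic Networks}

In a \emph{weighted acyclic network}, the nodes are numbered $1,\ldots,N$ in topological order, the source has no incoming edges, and edge $e$ may be used $\lambda_eB$ times in a block. Its capacity is $\lambda_ec_e$. A \emph{scheme of precision $J$} splits each edge into \emph{links} $\ell$ whose weights $\lambda_\ell$ sum to at most $\lambda_e$, and operates as follows:
\begin{itemize}
\item Each node $v$ has a finite set $Z_v$ of states. The state of the source is the message.
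\item A link $\ell$ leaving $v$ has a finite probability space carrying an input-valued random variable $X_z$ for each $z\in Z_v$. In state $z$, the node sends $X_z(\omega)$ exactly $\lfloor\lambda_\ell B\,\p(\omega)\rfloor$ times, for each point $\omega$ of positive probability. These probabilities only describe deterministic time sharing.
\item For each $\omega$, the receiver forms the empirical distribution of the outputs. It rounds each entry up or down to a multiple of $1/J$, by a fixed rule, to obtain a distribution $Q^\omega$.
\item The state of a node $v\ne s$ is the list of all $Q^\omega$ on all of its incoming links, and $Z_v$ is the set of all such lists. It does not depend on $B$.
\end{itemize}

A \emph{run} assigns a state to every node. In a run, a link whose tail has state $z$ has divergence $D_\ell=\e\,D(Q^\omega\|P_{X_z(\omega)})$, and the \emph{cost} of the run is $\sum_\ell\lambda_\ell D_\ell$. Two runs \emph{collide} if they have different messages and the same state at $t$. The \emph{distance} of the scheme is the smallest average cost of two colliding runs.

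\begin{lemma}\label{lem:scheme}
Suppose that for every $J$ there is a scheme of precision $J$ and distance at least $\Gamma$. Then for every $\epsilon>0$, one of these schemes has the following property for all large $B$: the laws of the state of $t$ under any two messages are at Bhattacharyya distance at least $B(\Gamma-\epsilon)$.
\end{lemma}
\begin{proof}
From $k$ uses of input $x$, an empirical distribution $\hat Q$ occurs with probability at most $e^{-kD(\hat Q\|P_x)}$, and there are polynomially many $\hat Q$. Rounding does not enlarge the support, and $D(\cdot\|P_x)$ is uniformly continuous on distributions supported within the support of $P_x$. Hence, given its message, a run of cost $C$ has probability at most $\exp(-B(C-\epsilon_J)+O(\log B))$. Here $\epsilon_J\to0$ as $J\to\infty$, at a speed depending only on the channels and edge weights. Runs of infinite cost have probability zero.

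The Bhattacharyya coefficient at $t$ is at most the sum, over colliding pairs of runs, of the geometric mean of their probabilities. The number of such pairs does not depend on $B$, and the claim follows.
\end{proof}

\section{The Series Case}\label{sec:series}

We first construct a code for one path. It ensures that the only nearly cheapest way to confuse two messages is to place almost all of the noise on one link, whose output then displays their signature.

\subsection{Description of the Forwarding Rule}

Fix a path $s=v_0,v_1,\ldots,v_h=t$ in a weighted acyclic network, with a link $\ell_i$ on its $i$-th edge $e_i$. We call these \emph{path links}. The nodes may have other incoming links with arbitrary codes.

A \emph{history} is a sequence $(z_0,\ldots,z_j)$ with $z_i\in Z_{v_i}$, and its message is $z_0$. The divergence $D_{\ell_i}$ is determined by $z_{i-1}$ and $z_i$, so we can define
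\begin{equation}
d_i=\frac{D_{\ell_i}}{2c_{e_i}},\qquad a_j=d_1+\cdots+d_j.
\end{equation}
The links are defined successively. For $z\in Z_{v_j}$:
\begin{itemize}
\item Let $\tau(z)$ be the smallest $a_j$ among histories ending at $z$. The \emph{estimate} $\mh(z)$ is the message of a fixed minimizing history. Set $g(z)=\min\{1,2\tau(z)\}$.
\item Let $U$ be uniform on $[0,1]$, and let $(H_z)_{z\in Z_{v_j}}$ be uniform on $[M]$, all mutually independent. Set $I_z=H_z$ if $U<g(z)$, and $I_z=\mh(z)$ otherwise.
\item The next link uses $\omega=(\theta,\xi)$, where $\theta=(I_z)_z$ is independent of $\xi$, and $X_z=\xi_{I_z}$.
\end{itemize}
Thus a node sends a hash of its entire state on a fraction $g(z)$ of the link, and its estimate on the rest. Grouping the received distributions by $\theta$ gives families $Q^\theta$, and the divergence of the link is $\e\,\Db(Q^\theta\|W_{I_z})$.

A path link on edge $e$ \emph{shows} a signature $W$ if
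\begin{equation}
\p\big(\Db(Q^\theta\|W)<\beta_e\big)>\tfrac12.
\end{equation}
By \eqref{eq:mid}, no $Q^\theta$ has divergence below $\beta_e$ from two unequal signatures. In particular, a link shows at most one signature.

\subsection{Analysis of the Rule}

Consider two histories, and mark the quantities of the second with primes. An index $i$ is an \emph{exit} if $z_{i-1}\ne z'_{i-1}$ and $z_i=z_i'$. Histories with different messages and the same final state have at least one exit.

At an exit $i$, write $z=z_{i-1}$, $z'=z'_{i-1}$, and $\bar g=\max\{g(z),g(z')\}$. Both histories have the same $Q^\theta$ on $\ell_i$, so \eqref{eq:mid} gives
\begin{equation}
d_i+d_i'=\p(I_z\ne I_{z'})+\Delta,\qquad\Delta=\frac1{c_{e_i}}\e\,\Db(Q^\theta\|W_{I_zI_{z'}})\ge0.
\end{equation}
Given $U<\bar g$, the indices $I_z$ and $I_{z'}$ differ with probability $1-1/M\ge\frac23$. Given $U\ge\bar g$, they are the two estimates. Therefore
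\begin{align}
d_i+d_i'&\ge\tfrac23\bar g, \label{eq:exit1}\\
d_i+d_i'&\ge1-\tfrac13\bar g+\Delta\qquad\text{if }\mh(z)\ne\mh(z'). \label{eq:exit2}
\end{align}
The definition of $g$ also gives
\begin{equation}
\bar g\le2(a_{i-1}+a'_{i-1}). \label{eq:exit3}
\end{equation}

\begin{lemma}\label{lem:wrong}
If a history $(z_0,\ldots,z_j)$ has $\mh(z_j)\ne z_0$, then $a_j+\frac23g(z_j)\ge1+\kappa$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being vacuous. If $\tau(z_j)\ge\frac12$, the left side is at least $\frac12+\frac23\ge1+\kappa$.

Otherwise, take as a second history the minimizer that defines $\mh(z_j)$. Then $g(z_j)=2a'_j$, so we must bound $a_j+\frac43a_j'$. The two histories have different messages $m,m'$ and the same final state. Let $i\le j$ be an exit. If either history has a wrong estimate at $v_{i-1}$, the induction hypothesis and \eqref{eq:exit1} give $a_j+a_j'\ge1+\kappa$.

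If both estimates are correct, then $(I_z,I_{z'})=(m,m')$ with probability at least $1-\bar g$. On that event, Lemma \ref{lem:sig} and \eqref{eq:mid} give
\[
\Db(Q^\theta\|W_{mm'})+\tfrac16\Db(Q^\theta\|W_{m'})\ge\tfrac13\beta_{e_i}.
\]
Hence $\Delta+\frac13d_i'\ge(1-\bar g)\kappa$. Using \eqref{eq:exit2} and \eqref{eq:exit3}, we obtain
\[
a_j+\tfrac43a_j'\ge\tfrac12\bar g+1-\tfrac13\bar g+\Delta+\tfrac13d_i'\ge1+\tfrac16\bar g+(1-\bar g)\kappa\ge1+\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rigid}
Consider two histories with messages $m\ne m'$ and the same state at $t$, and let $\chi=a_h+a_h'-1$. Then $\chi\ge0$. If $\chi<\kappa/4$, then:
\begin{itemize}
\item[(a)] there is exactly one exit $i$, and both estimates at $v_{i-1}$ are correct;
\item[(b)] $\ell_i$ shows $W_{mm'}$, and in neither history does another link of the path show a pair signature;
\item[(c)] for any $w_1,\ldots,w_h\in[\frac23,1]$, we have $\sum_jw_j(d_j+d_j')\ge w_i$.
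\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\chi<\kappa/4$. A wrong estimate just before an exit would give $\chi\ge\kappa$, by Lemma \ref{lem:wrong} and \eqref{eq:exit1}. Thus \eqref{eq:exit2} applies at every exit and contributes at least $\frac23$. Two exits would give $\chi\ge\frac13$, which proves (a).

Let $r=\sum_{j\ne i}(d_j+d_j')$. By \eqref{eq:exit2} and \eqref{eq:exit3}, we have $d_i+d_i'\ge1-\frac23r+\Delta$. The sum in (c) is therefore at least $\frac23r+w_i(1-\frac23r)\ge w_i$. We also obtain $\chi\ge\frac13r+\Delta\ge0$, so $r\le3\chi$, $\bar g\le6\chi$, and $\Delta\le\chi$.

For (b), Markov's inequality and \eqref{eq:kappa} show that on $\ell_i$,
\[
\p\big(\Db(Q^\theta\|W_{mm'})\ge\beta_{e_i}\big)\le\bar g+\frac{c_{e_i}\Delta}{\beta_{e_i}}\le6\chi+\frac{\chi}{3\kappa}<\frac12.
\]
On a link $\ell_j$ with $j\ne i$, they show that
\[
\p\big(\Db(Q^\theta\|W_{I_{z_{j-1}}})\ge\beta_{e_j}\big)\le\frac{2c_{e_j}d_j}{\beta_{e_j}}\le\frac{2\chi}{\kappa}<\frac12,
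\]
and likewise for the second history. Since no $W_k$ is a pair signature, $\ell_j$ shows no pair signature.
\end{proof}

The inequality $\chi\ge0$ already recovers the maxflow bound.

\begin{cor}\label{cor:base}
A weighted acyclic network of arbitrary DMCs has schemes of every precision whose distance is at least its maxflow.
\end{cor}
\begin{proof}
Decompose a maxflow into paths, and give each path $p$ a link of weight $f_p/c_e$ on each of its edges $e$. These links contribute $f_p(a_h+a_h')\ge f_p$ to the average cost of two colliding runs.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:general}, and \ref{thm:zero} (Achievability)}\label{sec:ach}

\subsection{Acyclic Networks}

A node that sees a pair signature learns which two messages compete. We pass this information on using a small part of every edge, coded so that it also separates the two messages as well as the channel allows.

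\begin{lemma}\label{lem:dag}
Consider a weighted acyclic network with maxflow $|f|>0$, either in setting (Z), or in setting (F) with pairwise reversible, non-degenerate channels. Suppose that every mincut has a cut edge $e$ with an informed tail and $b_e>c_e$. Then for some $\gamma>0$, there are schemes of every precision with distance at least $|f|+\gamma$. In setting (Z), $\gamma$ does not depend on $M$.
\end{lemma}
\begin{proof}
{\bf Constants.} Fix a maxflow and a decomposition into paths $p$. On each edge, fix inputs $x,x'$ with $\db(x,x')=b_e$, and let
\[
\alpha_e=\min_{x''}\tfrac12\big(\db(x,x'')+\db(x',x'')\big)>0.
\]
Let $\sigma$ be the smallest of the numbers $f_p\kappa/4$ and, over unsaturated edges, $\frac23(\lambda_ec_e-f_e)$. Let $\zeta$ be the smallest of the numbers $\frac12\lambda_e\alpha_e$ and, over edges with $b_e>c_e$, $\lambda_e(b_e-c_e)$. Choose $\eta\in(0,\frac13]$ with
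\begin{equation}
(1-\eta)(|f|+\sigma)\ge|f|+\tfrac12\sigma,\qquad\eta|f|\le\tfrac12\zeta, \label{eq:eta}
\end{equation}
and set $\gamma=\frac12\min\{\sigma,\eta^N\zeta\}$. None of these constants depends on $J$, nor on $M$ in setting (Z).

{\bf The scheme.} An edge $e$ whose tail is node number $v$ is split into:
\begin{itemize}
\item a path link of weight $(1-\eta^v)f_p/c_e$ for each path $p$ through $e$, coded as in Section \ref{sec:series};
\item if $e$ is unsaturated, a \emph{spare link} of weight $(1-\eta^v)(\lambda_e-f_e/c_e)$, with $X_z=\xi_{H_z}$ for independent uniform $H_z\in[M]$;
\item an \emph{alarm link} of weight $\eta^v\lambda_e$.
\end{itemize}

Each state $z$ of $v$ will have an \emph{alarm} $A(z)$, which is either $\emptyset$ or a two-element subset of $[M]$. To encode it, let $T_{\emptyset,k}=\xi_k$ for $k\in[M]$. For each pair $A$, let $T_{A,\min A}$ be uniform on $\{x,x'\}$, independently of $\xi$ and of the other pairs. For $k\ne\min A$, let $T_{A,k}$ be the other element of $\{x,x'\}$. The alarm link uses $X_z=T_{A(z),\mh(z)}$, where $\mh$ is the estimate belonging to one fixed path through $e$, or the constant $1$ if there is no such path.

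The head of $e$ decodes the alarm by minimizing $\e\,D(Q^\omega\|P_{T_{A,k}})$ over $(A,k)$. Codewords with different alarms have expected Bhattacharyya distance at least $\alpha_e$. So by \eqref{eq:mid}, if the decoded alarm is wrong, then the alarm link has divergence at least $\alpha_e$.

The alarm of a node is set by the first applicable rule below, with ties broken in a fixed order:
\begin{enumerate}
\item If a path link on a non-blind incoming edge shows a pair signature $W_{ij}$, the alarm is $\{i,j\}$. This pair is well defined by Lemma \ref{lem:sig}.
\item If a pair $A$ is decoded on an incoming edge none of whose path links shows a pair signature, the alarm is $A$.
\item The alarm is $\emptyset$.
\end{enumerate}
Proceeding in topological order, this defines the scheme.

{\bf A cheap collision determines a mincut.} Suppose that two runs with messages $m\ne m'$ collide and have average cost $C<|f|+\gamma$. Let $S$ be the set of nodes whose states differ between them, which is a cut. Let $\chi_p\ge0$ be the quantity in Lemma \ref{lem:rigid} for path $p$.

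The links of $p$ contribute at least $(1-\eta)f_p(1+\chi_p)$ to $C$. By \eqref{eq:mid}, the spare link of an unsaturated cut edge contributes at least $(1-\eta)\frac23(\lambda_ec_e-f_e)$. If such an edge existed, or if some $\chi_p\ge\kappa/4$, we would have $C\ge(1-\eta)(|f|+\sigma)\ge|f|+\gamma$.

Hence all cut edges are saturated, and Lemma \ref{lem:rigid} applies to every path. By part (a), each path leaves $S$ exactly once, so $S$ has capacity $\sum_pf_p=|f|$ and is a mincut. By part (b), all path links on cut edges show $W_{mm'}$, and no other path link shows a pair signature in either run. By part (c), the total contribution of the path links is at least
\begin{equation}
\sum_{\text{cut edges }e}(1-\eta^{v(e)})\lambda_ec_e, \label{eq:paths}
\end{equation}
where $v(e)$ is the tail of $e$.

{\bf The alarm links supply the gain.} Let $u$ be the first node for which at least one of the following holds:
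\begin{itemize}
\item[(i)] in one of the runs, the alarm on a non-cut edge leaving $u$ is decoded wrongly;
\item[(ii)] $u$ is informed and is the tail of a cut edge with $b_e>c_e$.
\end{itemize}
Such a node exists by hypothesis. We claim that in both runs, each node $v\le u$ has alarm $\{m,m'\}$ if it is informed, and $\emptyset$ if it is not.

The proof is by induction on $v$. If $v$ is the head of a non-blind cut edge, then it is informed. That edge is saturated and so carries a path link, and the first rule gives $\{m,m'\}$. Otherwise, the first rule does not apply, and the second consults exactly the incoming non-cut edges. Their tails precede $u$, so their alarms are decoded correctly. The claim follows, because in this case $v$ is informed exactly when one of those tails is informed.

Now let $e$ be a cut edge with $v(e)\le u$. Its tail has the same alarm $A\in\{\emptyset,\{m,m'\}\}$ in both runs, and by part (a) its estimates are $m$ and $m'$. The runs thus send $T_{A,m}$ and $T_{A,m'}$, and their received distributions agree. By \eqref{eq:mid}, the alarm link contributes at least $\eta^{v(e)}\lambda_ec_e$ if $A=\emptyset$, and at least $\eta^{v(e)}\lambda_eb_e$ otherwise. Since $b_e\ge c_e$, this restores the deficit of $e$ in \eqref{eq:paths}.

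There is a further contribution of at least $\eta^u\zeta$. It comes from the wrongly decoded link in case (i), and from the excess $b_e-c_e$ in case (ii). The cut edges with $v(e)>u$ have a total deficit of at most $\eta^{u+1}|f|$. By \eqref{eq:eta},
\[
C\ge|f|+\eta^u(\zeta-\eta|f|)\ge|f|+\gamma,
\]
which is a contradiction.
\end{proof}

\subsection{The General Case}

\begin{lemma}\label{lem:cyclic}
Suppose that $G$, with capacities $c_e$, satisfies the hypotheses of Lemma \ref{lem:dag} on channels and mincuts, but may have cycles. Then $|f|+\gamma$ is attainable for some $\gamma>0$, which in setting (Z) does not depend on $M$.
\end{lemma}
\begin{proof}
Fix a maxflow $f$ without cycles, and let $L=|V|^2$. We build a weighted acyclic network $G'$ with nodes $v^{(i)}$, for $v\in V$ and $1\le i\le L$, source $s^{(1)}$, and destination $t^{(L)}$:
\begin{itemize}
\item An edge $(u,v)$ that carries flow has a copy $(u^{(i)},v^{(i)})$ of weight $1/L$ for each $i$.
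\item Any other edge $(u,v)$ has a copy $(u^{(i)},v^{(i+1)})$ of weight $1/L$ for each $i<L$.
\item For each $v$ and $i<L$, a \emph{memory edge} $(v^{(i)},v^{(i+1)})$ carries a BSC of capacity greater than $|f|$, simulated inside $v$.
\end{itemize}
A scheme on $G'$ is a block protocol on $G$. Sending $f/L$ through each layer, with memory edges at $s$ and $t$ joining the layers, gives a flow of size $|f|$. This flow is maximal, since repeating a mincut of $G$ in every layer gives a cut of capacity at most $|f|$.

Let $S'$ be a mincut of $G'$, and let $S_i=\{v:v^{(i)}\in S'\}$. No memory edge leaves $S'$, so $S_1\subseteq\cdots\subseteq S_L$, and all of these sets are cuts of $G$. Some cut $S$ therefore occurs in $|V|$ consecutive layers. Every edge of $G$ has a copy within these layers. Since $S'$ is a mincut, the cut edges of $S$ are saturated and its back-edges carry no flow. Hence $S$ is a mincut of $G$.

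By hypothesis, a simple path containing no cut edge of $S$ leads from the head of a non-blind cut edge to the tail of a cut edge $e$ with $b_e>c_e$. Both cut edges carry flow, so they have copies in every layer. Lift the path to $G'$, starting in the first of the $|V|$ layers. It climbs at most $|V|-1$ times, so it stays within these layers and contains no cut edge of $S'$. Thus a copy of $e$ is a cut edge of $S'$ with an informed tail. Lemmas \ref{lem:dag} and \ref{lem:scheme} now apply to $G'$.
\end{proof}

\subsection{Completing the Proofs}\label{sec:finish}

{\bf Theorem \ref{thm:general}.} In setting (F), reversibility gives $c_e=\rate_{M,e}$ and $b_e=\rate_{2,e}$. If every mincut has an improvable edge, Lemmas \ref{lem:cyclic} and \ref{lem:pipe} give $\rate_{M,G}\ge|f_{M,G}|+\gamma$.

{\bf Theorem \ref{thm:main}.} When no edge is blind, a cut has a cut edge with an informed tail if and only if it has a back-edge. Indeed, without a back-edge no node of $S$ is informed. Conversely, any back-edge lies on a walk from $s$ to $t$. The part of this walk between the last cut edge before it and the first cut edge after it shows that the latter has an informed tail.

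If all channels have fewer than $M$ inputs, then $M\ge3$ and no edge is blind or degenerate. Every tuple in \eqref{eq:fixed} has a repeated entry, so $\rate_{M,e}<\rate_{2,e}$ on each edge of finite capacity. Theorem \ref{thm:main} is therefore a special case of Theorem \ref{thm:general}.

{\bf Theorem \ref{thm:zero}.} In setting (Z), no edge is blind, and $c_e\le(1-\sum_xq_x^2)b_e<b_e$. If every mincut has a back-edge, Lemmas \ref{lem:cyclic} and \ref{lem:pipe} give
\[
E_G(0)\ge(1-1/M)(|f_G(0)|+\gamma)
\]
for every $M\ge4$, with the same $\gamma$. Hence $E_G(0)>|f_G(0)|$. Finally, $\rate_{M,G}\ge E_G(0)$ for every $M$, while $|f_{M,G}|\to|f_G(0)|$ by \eqref{eq:zero}.

\section{Proof of Theorem \ref{thm:general} (Converse)}\label{sec:converse}

The following bound refines the cut bounds of \cite{maxflow}. For a mincut with no improvable edge, it gives $\rate_{M,G}\le|f_{M,G}|$, and equality then follows from \cite[Thm.~1]{maxflow}.

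\begin{lemma}\label{lem:converse}
If every channel is pairwise reversible, then for any cut of finite capacity,
\begin{equation}
\rate_{M,G}\le\sum_{\text{improvable }e}\rate_{2,e}+\sum_{\text{other cut edges }e}\rate_{M,e}. \label{eq:converse}
\end{equation}
\end{lemma}
\begin{proof}
Fix a deterministic protocol, and let $F$ be the set of non-blind cut edges. Represent each use of an edge outside $F$ by an independent random function from inputs to outputs. On a blind edge, we can arrange that with probability $\mu=\exp(-\rate_{M,e})$ this function is a constant drawn from $\Pi$. The event that this happens at all uses of all blind cut edges accounts for their terms in \eqref{eq:converse}. Condition on any realization of the functions within this event.

The destination's observation is now a function of the outputs $\vec y$ on $F$. Moreover, an uninformed node receives only constants and the fixed images of inputs chosen by uninformed nodes. By induction on time, its transmissions depend on the message alone.

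Average over pairs of messages and use \eqref{eq:fixed}. This gives $m\ne m'$ whose inputs on the edges of $F$ with uninformed tails have total Bhattacharyya distance at most $n\sum_e\rate_{M,e}$, the sum being over those edges. On the remaining edges of $F$, any two inputs are at distance at most $\rate_{2,e}$. Thus for every $\vec y$, the distances between the inputs on $F$ under $m$ and $m'$ sum to at most $n\Gamma$, where $\Gamma$ is the part of \eqref{eq:converse} contributed by $F$.

Let $\p_m$ and $\p_{m'}$ be the two laws of $\vec y$. Define a third law $\mathbb Q$ by drawing each output from $R_{xx'}$, where $x$ and $x'$ are the inputs prescribed under $m$ and $m'$ given the past. In the definition of reversibility, the derivative at $\rho=\frac12$ vanishes. This means that $D(R_{xx'}\|P_x)=D(R_{xx'}\|P_{x'})$, and by \eqref{eq:mid} both equal $\db(x,x')$.

Under $\mathbb Q$, each of $\log(\mathbb Q/\p_m)$ and $\log(\mathbb Q/\p_{m'})$ is therefore at most $n\Gamma$ plus a zero-mean martingale with bounded increments. By Chebyshev's inequality, both are at most $n\Gamma+O(\sqrt n)$ with probability at least $\frac12$. Hence
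\[
\sum_{\vec y}\min\{\p_m(\vec y),\p_{m'}(\vec y)\}\ge\tfrac12e^{-n\Gamma-O(\sqrt n)},
\]
uniformly in the protocol and the conditioning. The conditional error probability is at least $1/M$ times this sum.
\end{proof}

\section{Proof of Theorem \ref{thm:round} (Round-Trip Bound)}\label{sec:round}

Remove the cycles from each of the three flows. By Corollary \ref{cor:base} and Lemma \ref{lem:scheme}, $|f|$ is attainable using a fraction $f_e/c_e$ of each edge, in either setting (F) or (Z). We will show that for any $M$, $|f'|$ is attainable using a fraction $(f'_e+f''_e)/\trate_{3,e}$. The two protocols are independent given the message, so their Bhattacharyya distances add. Lemma \ref{lem:pipe} then proves the theorem, with $M\to\infty$ at zero rate. We may assume that $|f'|>0$.

\subsection{Asking Ternary Questions}

Form a weighted acyclic network from a copy of the edges of $f''$ followed by a copy of the edges of $f'$, sharing only the node $s$. Use the weights $f''_e/\trate_{3,e}$ and $f'_e/\trate_{3,e}$. This network leads from one copy of $t$ to another, and its maxflow for three messages is $|f'|$.

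Fix a small $\epsilon>0$. For large $B$, Corollary \ref{cor:base} and Lemma \ref{lem:scheme} give a \emph{round trip} of size $B$. This is a channel from $t$ to itself with inputs in $\mathbb Z_3$, at pairwise Bhattacharyya distance at least $B(|f'|-\epsilon)$. Its second half depends on its first half only through the state of $s$.

The destination can now ask for $\phi(m)$, for any function $\phi:[M]\to\mathbb Z_3$, without the source having to decode $\phi$. We use the identity behind local decoding of Hadamard codes and private information retrieval \cite{pir}. A \emph{round} consists of $3^M$ round trips, indexed by $w\in\mathbb Z_3^M$:
\begin{itemize}
\item The destination starts trip $w$ with the symbol $\langle\phi,w\rangle=\sum_k\phi(k)w_k$.
\item After all of the first halves, the source runs the second half of trip $w$ from the state it obtained in trip $w+\mathbf e_m$, where $\mathbf e_m$ is the $m$-th unit vector.
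\end{itemize}
The shift by $\mathbf e_m$ is a bijection, so the outputs are independent. Output $w$ has the law of a round trip with input $\langle\phi,w\rangle+\phi(m)$. Thus a round is a channel $\Lambda$, known to the destination, with input $\phi(m)$ and pairwise Bhattacharyya distances at least
\[
d=3^MB(|f'|-\epsilon).
\]

For an output $y$ and $k\in\mathbb Z_3$, let $\delta_k(y)$ be the number
\[
d+\frac12\log\frac{\max_{k'\ne k}\Lambda_{k'}(y)}{\Lambda_k(y)}
\]
truncated to $[0,2d]$, with $\delta_k(y)=2d$ if $\Lambda_k(y)=0$. The truncation is monotone and symmetric about $d$, so
\begin{equation}
\delta_k(y)+\delta_{k'}(y)\ge2d\qquad(k\ne k'). \label{eq:score1}
\end{equation}
We also have
\begin{equation}
\sum_y\Lambda_k(y)e^{\delta_k(y)}\le1+e^d\sum_{k'\ne k}\sum_y\sqrt{\Lambda_k(y)\Lambda_{k'}(y)}\le3. \label{eq:score2}
\end{equation}

\subsection{Choosing the Questions}

The destination chooses its questions by multiplicative weights \cite{lw}. Let $\Sigma_j$ be the sum of $\delta_{\phi(j)}(y)$ over the rounds so far. Give each ordered pair of distinct messages $(j,j')$ the weight $\exp(-\epsilon(\Sigma_j+\Sigma_{j'})/d)$, and let $\Psi$ be the total weight.

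After normalization, the weights are a symmetric distribution on distinct pairs, so its marginal $\pi$ satisfies $\pi_j\le\frac12$ for all $j$. Start from singleton classes, and merge the two classes of least $\pi$-mass until three remain. Every class still has mass at most $\frac12$. The next question $\phi$ asks for the class of the message.

By \eqref{eq:score1}, if one score is $d-r$ with $r>0$, then the other two are at least $d+r$. Hence $\sum_j\pi_j\delta_{\phi(j)}(y)\ge d$ for every $y$. So $Y=(\delta_{\phi(j)}(y)+\delta_{\phi(j')}(y))/d$ lies in $[0,4]$ and has mean at least $2$ under the pair distribution. Since $e^{-\epsilon Y}\le1-\epsilon Y+8\epsilon^2$, each round multiplies $\Psi$ by at most $e^{-2\epsilon(1-4\epsilon)}$.

Initially $\Psi\le M^2$. After $\nu=\lceil\epsilon^{-2}\log M\rceil$ rounds, every sequence of outputs therefore satisfies
\[
\Sigma_m+\Sigma_{m'}\ge2\nu d(1-5\epsilon)\qquad\text{for all }m\ne m'.
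\]
Let $\p_m$ be the law of the outputs under message $m$. Iterating \eqref{eq:score2} gives $\sum\p_me^{\Sigma_m}\le3^\nu$, and the Cauchy--Schwarz inequality yields
\[
\sum\sqrt{\p_m\p_{m'}}\le e^{-\nu d(1-5\epsilon)}\sum\sqrt{\p_me^{\Sigma_m}\,\p_{m'}e^{\Sigma_{m'}}}\le3^\nu e^{-\nu d(1-5\epsilon)}.
\]
The whole protocol has size $\nu3^MB$. Letting $B\to\infty$ and then $\epsilon\to0$ shows that $|f'|$ is attainable.

\section{Further Results}\label{sec:further}

\subsection{Binary Symmetric Channels at Low Noise}

Suppose that every edge of a two-way network is a BSC with crossover probability $p$, and that a mincut has $k$ edges. Merge the nodes on each side of this cut and allow noiseless feedback. Berlekamp's feedback exponent for three messages \cite{berlekamp_feedback} then gives, for $M\ge3$,
\[
\rate_{M,G}\le-k\log\big(p^{1/3}(1-p)^{2/3}+p^{2/3}(1-p)^{1/3}\big).
\]
As $p\to0$, both this bound and $|f_{3,G}|$ equal $\frac k3\log\frac1p+O(1)$. The lower bound in Corollary \ref{cor:twoway} is thus asymptotically tight on every such network, and $|f_{3,G}|$ cannot in general be replaced by $|f_{2,G}|$.

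\subsection{Erasure Channels}

For erasure channels, including binary ones, that replacement is possible.

\begin{theorem}
In a two-way network of erasure channels, $\rate_{M,G}=|f_{2,G}|$ for every $M\ge2$.
\end{theorem}
\begin{proof}
The converse is \cite[Thm.~2]{maxflow}. For achievability, take a maxflow without cycles for the capacities $\rate_{2,e}=-\log\mu_e$, where $\mu_e$ is the erasure probability. On each edge $e=(u,v)$ that carries flow, we run the alternating bit protocol \cite{abp}, using the opposite edge for acknowledgments.

The tail keeps a counter $l_e$ and the head keeps a counter $r_e$, both initially $1$. Let $k_s=m$. For $v\ne s$, let $k_v$ be the largest $r_e$ on an incoming edge, or $1$ if there is none. In each step, both ends send the parity of their counter. The head increments $r_e$ if it hears a parity different from its own. The tail increments $l_e$ if it hears its own parity and $l_e<k_u$. By induction, $r_e\le l_e\le\min\{r_e+1,m\}$ at all times. The destination outputs $k_t$.

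While $k_t<m$, the set $\{v:k_v=m\}$ is a cut. On each of its cut edges that carries flow, either $l_e=r_e+1$ or $l_e=r_e<m$. A counter then advances unless the forward symbol (in the first case) or the acknowledgment (in the second) is erased. Given the past, the probability that no counter advances is therefore at most $e^{-|f_{2,G}|}$. Counters advance in at most $2M|E|$ steps. A union bound over these steps bounds the error probability by $n^{O(1)}e^{-n|f_{2,G}|}$.
\end{proof}

For binary erasure channels and even $M$, this exceeds $|f_{M,G}|$ by a factor of $2(M-1)/M$.

\subsection{What Remains Open}

We have not determined $\rate_{M,G}$ on arbitrary networks, a problem that contains point-to-point coding with noisy feedback. The gain $\gamma$ in Lemma \ref{lem:dag} is exponentially small in the number of nodes, and we have not optimized it. For fixed $M$, the tightness criterion does not cover channels that are degenerate or not pairwise reversible.

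\end{document}
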